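\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\sss}{\mathbb{S}}
\newcommand{\circinf}{\sss^1_{\infty}}
\newcommand{\Dbar}{\overline{D}}
\DeclareMathOperator{\diam}{diam}

\newcounter{stmt}[section]
\renewcommand{\thestmt}{\thesection.\arabic{stmt}}
\newenvironment{Stmt}[2]{\refstepcounter{stmt}\par\bigskip\noindent
  \textbf{(\thestmt)}\ \textsc{#1:}\ #2}{\par\bigskip}
\newenvironment{Thm}{\begin{Stmt}{Theorem}{\itshape}}{\end{Stmt}}
\newenvironment{Prop}{\begin{Stmt}{Proposition}{\itshape}}{\end{Stmt}}
\newenvironment{Lem}{\begin{Stmt}{Lemma}{\itshape}}{\end{Stmt}}
\newenvironment{Rmk}{\begin{Stmt}{Remark}{}}{\end{Stmt}}
\newenvironment{Pf}[1][Proof]{\par\noindent\textsc{#1:}\ }
  {\quad$\blacksquare$\par\bigskip}
\newcommand{\para}{\par\vspace{0.2cm}\noindent}

\title{Fibre sums and slides of the hyperbolic disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

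\begin{document}
\maketitle

\begin{abstract}
\noindent A theorem of Smith and Stipsicz says that a Lefschetz fibration
with a section of square $-1$ is not a non-trivial fibre sum. We give a short
proof which uses neither gauge theory nor Nielsen's extension theorem. The
lift of a positive Dehn twist to the universal cover of the fibre is a uniform
limit of products of elementary clockwise slides, and the rest follows from
the continuity of one angle function on the closed disc. The argument applies
in every genus, and also shows that the monodromy preserves no system of
curves.
\end{abstract}

\section{Introduction}

Let $X$ be a closed oriented four-manifold. A map $f: X \to \sss^2$ is a
Lefschetz fibration if it is a submersion apart from finitely many points,
lying in different fibres, where it is modelled on $z_1z_2$ in oriented complex
charts. The regular fibre is a closed connected surface $\Sigma$ of genus $g$,
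and the monodromy round each critical value is a positive Dehn twist about a
curve in $\Sigma$, the vanishing cycle. As in \cite{Smith} and
\cite{Stipsicz}, fibrations are taken to be relatively minimal: no vanishing
cycle bounds a disc.\footnote{Otherwise every blow-up at a point would count
as a fibre sum with a blow-up of $\Sigma\times\sss^2$.} There are then no
critical points when $g=0$, so we assume $g \geq 1$.

\para Two fibrations of the same genus have a \emph{fibre sum}, made by
deleting a neighbourhood of a regular fibre from each and matching up the
boundaries fibrewise. It is \emph{non-trivial} when both summands have
critical points. Blowing up the base-points of a Lefschetz pencil produces
sections of square $-1$, so the following result shows that pencils never
give such sums.

\begin{Thm}\label{main}
\textup{(Smith \cite{Smith}, Stipsicz \cite{Stipsicz})} A Lefschetz fibration
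over $\sss^2$ which has a section of square $-1$ is not a non-trivial fibre
sum.
\end{Thm}

\noindent Stipsicz obtained this from Seiberg--Witten theory. Usher
\cite{Usher} proved the stronger statement that non-trivial fibre sums are
minimal, using relative Gromov invariants. Baykur \cite{Baykur} has a short
proof of Usher's statement, which rests on the work of Taubes and the adjunction
inequality. The most elementary proof we know is Smith's, for $g\geq 2$. It
extends the lifted monodromy to the circle at infinity by Nielsen's theorem,
and shows that twists move this circle clockwise by an induction over
zig-zagging geodesics, with a hyperbolic triangle at each step. It then
interprets the square of a section as a rotation number, and ends with a case
analysis of the fixed points of two hyperbolic isometries.

\para We keep Smith's plan of lifting to the disc and playing clockwise motion
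off against the dynamics of a deck transformation, but we use none of his
lemmas. There are two simplifications. First, we factorise a lifted twist into
\emph{slides}, each of which is visibly defined on the closed disc and visibly
clockwise. This one step replaces Nielsen's theorem, the zig-zags and the
trigonometry. Second, we measure angles on the whole disc rather than on its
boundary. The square of the section then appears because an integer-valued
continuous function is constant, and the theorem comes down to adding two
angles. The same ingredients give a second result of Smith's
\cite[Theorem 1.3]{Smith} in a few lines.

\begin{Thm}\label{curves}
\textup{(Smith)} The monodromy of a Lefschetz fibration over $\sss^2$ with at
least one critical point does not preserve the isotopy class of any non-empty
finite union of disjoint essential simple closed curves.
\end{Thm}

\noindent The tools have precedents. A slide is a continuous version of one of
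Thurston's simple earthquakes, and approximating by products of these is his
idea \cite{Thurston}. Lifted twists are described in terms of nested
half-planes by Zhang \cite{Zhang}. Short and Wiest
\cite[Proposition 2.4]{ShortWiest}, following Thurston, prove that twists are
monotone on bounded surfaces by twisting a geodesic at one crossing after
another, with the same triangle argument as Smith. That monotonicity is the
right-veering property of Honda, Kazez and Mati\'c \cite{HKM}. None of these
results is assumed below.

\section{Sliding the hyperbolic disc}

Fix $p \in \Sigma$ and an oriented universal covering $\pi: D \to \Sigma$ by
the open unit disc, with $\pi(0)=p$. For $g \geq 2$ this is the Poincar\'e
disc of a hyperbolic metric on $\Sigma$. For $g=1$ it is a flat plane, shrunk
radially onto $D$. Put $\Dbar = D \cup \circinf$. Diameters and limits refer to
the Euclidean metric of $\Dbar$, and the words ``bounded distance'' to the
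metric lifted from $\Sigma$. We need two textbook facts.

\begin{itemize}
\item[(A)] Deck transformations extend to homeomorphisms of $\Dbar$. For $g=1$
they fix $\circinf$ pointwise. For $g \geq 2$ each non-trivial one translates
along a geodesic, its axis. On $\circinf$ it fixes only the two ends of the
axis, and moves both arcs between them away from one end and towards the other.
\item[(B)] Points a bounded distance apart become uniformly close in $\Dbar$ as
they approach $\circinf$. In particular, an isotopy of $\Sigma$ starting at
the identity lifts to an isotopy of $\Dbar$ which fixes $\circinf$ pointwise.
\end{itemize}

\noindent Let $\phi$ be a homeomorphism of $D$ which is the identity near $0$
and extends continuously to $\Dbar$; the extension takes $\circinf$ into
itself. The function $z/\phi(z)$, with value $1$ at the origin, is continuous
and nowhere zero on $\Dbar$. It therefore has a unique continuous argument
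$2\pi\theta_\phi$ vanishing at $0$. Thus $\theta_\phi(z)$ is the clockwise angle
from $z$ to $\phi(z)$, counted in full turns. By uniqueness,
\begin{equation}\tag{$*$}\label{add}
\theta_{\psi\phi}(z) \ = \ \theta_\phi(z) + \theta_\psi(\phi(z)).
\end{equation}
Call such a $\phi$ \emph{clockwise} if $\theta_\phi$ is non-negative on
$\circinf$ and not identically zero there. By (\ref{add}), products of
clockwise maps are clockwise.

\para If a homeomorphism $h$ of $\Sigma$ is the identity near $p$, we write
$\tilde h$ for its lift fixing $0$, and $\theta_h$ for $\theta_{\tilde h}$. A
\emph{positive word} is a product of one or more positive Dehn twists, each
supported in an essential closed annulus which misses $p$.

\begin{Prop}\label{twist}
If $h$ is a positive word, then $\tilde h$ extends continuously to $\Dbar$ and
is clockwise.
\end{Prop}

\begin{Pf}
It is enough to treat a single twist $t$, supported in an annulus $A$. Call the
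components of $\pi^{-1}(A)$ \emph{strips}. If $g=1$ then $\tilde t$ is a
bounded distance from a linear shear. The shear fixes the two directions
parallel to the strips and moves the two arcs between them clockwise. Since
$\theta_t$ vanishes on the band between the strips on either side of $0$, it
vanishes at the two fixed directions, and we are done. So let $g \geq 2$.

\para \emph{Caps and slides.} The stabiliser of a strip is infinite cyclic
with compact quotient. Hence the strip runs between the ends of an axis, at a
bounded Hausdorff distance from it, and the bound is the same for all strips.
The edge of the strip facing $0$ cuts off from $\Dbar$ a closed disc containing
the strip. We call this disc a \emph{cap}, and the edge its \emph{near edge}.
Within $D$, any two caps are nested or disjoint. The strips form a locally
finite family and geodesics far from $0$ have small diameter, so by (B) only
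finitely many caps have diameter above any given $\varepsilon>0$. Number the
caps $H_1, H_2, \ldots$ so that each comes after all those containing it. Then
$\diam H_k \to 0$.

\para The lift of $t$ which fixes the near edge of $H_k$ agrees, on the far
edge of the strip, with a generator $u_k$ of the stabiliser. Define the
\emph{slide} $\sigma_k$ to be the identity outside $H_k$, this lift on the
strip, and $u_k$ on the rest of $H_k$. It is a homeomorphism of $\Dbar$, the
continuity at the two ends of the strip coming from (B). A positive twist drags
a path crossing the strip to the right, so $u_k$ moves the interior of the arc
$H_k \cap \circinf$ clockwise. Thus $\theta_{\sigma_k}$ is zero outside $H_k$
and positive inside this arc, and $\sigma_k$ is clockwise.

\para \emph{Undoing the slides.} Consider the homeomorphisms
$\rho_k = \tilde t\,\sigma_1^{-1}\cdots\sigma_k^{-1}$ of $D$. We claim that
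\begin{center}
$\rho_k$ covers $t$ on $\bigcup_{j>k}H_j$, and is the identity elsewhere.
\end{center}
This is clear for $\rho_0=\tilde t$. Assume it for $\rho_{k-1}$. No later cap
contains $H_k$, so on $H_k$ the map $\rho_{k-1}$ is the lift of $t$ fixing the
near edge. This lift equals $\sigma_k$ on the part of $H_k$ outside the smaller
caps, and $\sigma_k$ permutes those smaller caps by a deck transformation. The
claim follows for $\rho_k=\rho_{k-1}\sigma_k^{-1}$.

\para In particular $\rho_k$ fixes $0$ and the near edges of the maximal caps
among the $H_j$ with $j>k$, so it maps each of these caps to itself. As
$\tilde t=\rho_k\,\sigma_k\cdots\sigma_1$, we obtain
\[
|\,\tilde t(z)-\sigma_k\cdots\sigma_1(z)\,| \ \leq \ \sup_{j>k}\,\diam H_j
\ \longrightarrow \ 0 \qquad (z\in D).
\]
So the products $\sigma_k\cdots\sigma_1$ converge uniformly on $\Dbar$ to a
continuous extension of $\tilde t$. They are all the identity on one
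neighbourhood of $0$, so their angle functions converge to $\theta_t$. By
(\ref{add}) these functions increase with $k$ on $\circinf$. Hence
$\theta_t \geq \theta_{\sigma_1}$ there, and $\tilde t$ is clockwise.
\end{Pf}

\begin{Rmk}
The annulus was never straightened to a geodesic, which might have meant moving
it across $p$. Nor does the convention for positivity matter: all we use is that
the twists have the same handedness.
\end{Rmk}

\noindent We recall how a section $s$ enters the monodromy (for background see
\cite[Chapter 8]{GS}). Suppose $f$ has critical values, and enclose them in a
disc $\Delta\subset\sss^2$. Take $\Sigma$ to be a fibre over $\partial\Delta$,
and $p$ its intersection with $s$. A section misses the critical points, so
parallel transport over $\Delta$ can be made to respect a product neighbourhood
of $s$. The monodromy round $\partial\Delta$ is then a positive word
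$h=t_n\cdots t_1$. Over the complementary disc the fibration and the section
are trivial together. Comparing parallel transport with such a trivialisation
gives a smooth isotopy $h_\lambda$, $0\leq\lambda\leq1$, from the identity to
$h$, which fixes $p$ throughout. The loop of derivatives $d_ph_\lambda$ is the
clutching function of the normal bundle of $s$, so it has degree
$\pm\, s\cdot s$.

\begin{Lem}\label{square}
In this situation $\theta_h = |s\cdot s|$ at every point of $\circinf$.
\end{Lem}

\begin{Pf}
Lift the isotopy to $\Dbar$ by (B). The lift fixes $0$, so it ends at
$\tilde h$. For $z \neq 0$, let $w(z)$ be the total clockwise angle, in turns,
which the track of $z$ sweeps out about the origin. Then $\theta_h-w$ is
continuous and integer-valued on $\Dbar\setminus\{0\}$, hence constant. For $z$
near $0$ we have $\theta_h(z)=0$, and the track is a loop which winds as its
linearisation does, so $w(z)=\pm\, s\cdot s$. On $\circinf$ we have $w=0$.
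Therefore $\theta_h=\mp\, s\cdot s$ on $\circinf$, and this number is
non-negative by (\ref{twist}).
\end{Pf}

\section{Indecomposable fibrations}

The monodromy of one summand of a fibre sum is isotopic to the identity, but
the isotopy may have to move $p$. The next statement allows for this.

\begin{Prop}\label{summand}
Let $h$ be a positive word which is isotopic to the identity on the closed
surface $\Sigma$. Then $\theta_h>0$ everywhere on $\circinf$, and
$\theta_h\geq1$ somewhere on $\circinf$.
\end{Prop}

\begin{Pf}
By (B) some lift of $h$ fixes $\circinf$ pointwise, so $\tilde h$ agrees on
$\circinf$ with a deck transformation $u$. The points of $\circinf$ where
$\theta_h$ is an integer are exactly the fixed points of $u$, and by (A) there
are some. Since $\theta_h\geq0$ by (\ref{twist}), it suffices to show that
$\theta_h$ has no zero on $\circinf$. If $u$ fixes the whole circle then
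$\theta_h$ is constant there, and non-zero by (\ref{twist}). Otherwise $u$ moves
the points on the two sides of a fixed point in opposite senses. So $\theta_h$
would change sign at a zero, which is impossible.
\end{Pf}

\begin{Pf}[Proof of (\ref{main})]
Let $s$ be a section of a non-trivial fibre sum. The critical values of the two
summands lie on opposite sides of a circle in $\sss^2$, over which the fibration
is trivial. Listing those of one summand first, we write the monodromy as
$h=ba$, where $a$ and $b$ are positive words and each is isotopic to the
identity on $\Sigma$. By (\ref{summand}) there is a point $x\in\circinf$ with
$\theta_a(x)\geq1$, and $\theta_b(\tilde a(x))>0$. Now (\ref{square}) and
(\ref{add}) give
\[
|s\cdot s| \ = \ \theta_{ba}(x) \ = \ \theta_a(x)+\theta_b(\tilde a(x))
\ > \ 1 .
\]
In particular $s\cdot s\neq-1$.
\end{Pf}

\section{Invariant curves}

No section is needed for the second theorem. Its proof uses one further
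standard fact: the twist $t_c$ about an essential simple closed curve $c$
satisfies
\[
i(t_c^k(C),C) \ = \ |k|\,i(c,C)^2
\]
for every essential simple closed curve $C$, where $i$ is the geometric
intersection number \cite[Proposition 3.2]{FM}.

\bigskip
\begin{Pf}[Proof of (\ref{curves})]
Let $C$ be a component of an invariant union. For each vanishing cycle $c$,
some positive power of $t_c$ preserves the isotopy class of $C$, so $i(c,C)=0$.
We may therefore support all the twists away from $C$, and choose $p$ on $C$.
Their product $h$ is a positive word isotopic to the identity, and $\tilde h$
fixes pointwise the lift of $C$ through $0$. Then $\theta_h$ vanishes along this
lift, and hence at its ends on $\circinf$. This contradicts (\ref{summand}).
\end{Pf}

\end{document}
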